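\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}
\title[Entropy inequalities for the Navier-Stokes-Poisson system]{Entropy inequalities for the compressible Navier-Stokes-Poisson system in the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible Navier-Stokes-Poisson system describes a viscous fluid of charged particles moving in its own electric field. We consider planar flows with constant viscosity, any adiabatic exponent $\gamma>1$ and arbitrarily large finite energy. Since the viscosity acts on the momentum alone, it does not dissipate a general convex entropy, and the mechanical energy has been the only entropy under control in the inviscid limit. We construct a nonlocal counterpart of each entropy of Kruzhkov type and show that it obeys an \textit{exact} dissipation identity at every positive viscosity. It follows that the inviscid limits satisfy \textit{all} the convex weak entropy inequalities of Lions, Perthame and Tadmor, so that their kinetic defect measure is nonnegative. The conclusion also holds without the electric field, for the limits of the Navier-Stokes equations constructed by Chen and Perepelitsa.
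\end{abstract}

\maketitle

\section{Introduction}
A viscous gas of charge carriers in a fixed background of opposite charge is governed by the compressible Navier-Stokes-Poisson system. For planar flows it takes the form
\begin{equation}\label{NSP}
\left\{
\begin{array}{l}
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x\bigl(\rho u^2+P(\rho)\bigr)=\nu\,\p_x^2u+\rho E,\\
\p_xE=\rho-b(x).
\end{array}
\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the electric field $E$, defined for $(t,x)\in[0,\infty)\times\R$. We write $m=\rho u$. The constant $\nu\in(0,1]$ is the combination $\lambda+2\mu$ of the Lam\'e coefficients, and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The doping profile satisfies $b>0$ and $b-1\in H^\infty\triangleq\bigcap_kH^k(\R)$. We prescribe
\begin{equation}\label{data}
(\rho,u,E)|_{t=0}=(\rho_0^\nu,u_0^\nu,E_0^\nu),\qquad \p_xE_0^\nu=\rho_0^\nu-b.
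\end{equation}

Near a constant equilibrium, the dissipation of the Navier-Stokes-Poisson system is well understood, also in several dimensions. Li, Matsumura \& Zhang \cite{LMZ} found the optimal decay rates. Chikami \& Danchin \cite{CD} and Shi \& Xu \cite{SX} obtained such rates in critical Besov spaces, and Rousset \& Sun \cite{RS} proved stability uniformly in the viscosity. Our concern is the dissipation far from equilibrium, and what remains of it when $\nu\to0$.

For $\nu=0$, \eqref{NSP} is the Euler-Poisson system. Its large solutions develop shocks and have to be selected by entropy inequalities. Put
\[
\theta\triangleq\frac{\gamma-1}{2},\qquad h=h(\rho)\triangleq\frac{\rho^\theta}{\theta},\qquad
\omega(z)\triangleq c_\gamma(1-z^2)^{\frac1{2\theta}-\frac12}\,\mathbf 1_{|z|<1},
\]
where $c_\gamma$ is chosen so that $\int\omega\,dz=1$. The \textit{weak entropy pairs} are
\begin{equation}\label{pair}
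\eta^\psi=\rho\int\psi(u+hz)\,\omega(z)\,dz,\qquad
q^\psi=\rho\int(u+\theta hz)\,\psi(u+hz)\,\omega(z)\,dz,
\end{equation}
and $\eta^\psi$ is convex in $(\rho,m)$ exactly when $\psi$ is convex \cite{LPT}. The choices $\psi(v)=1$, $v$ and $v^2/2$ give mass, momentum and mechanical energy. Following Lions, Perthame \& Tadmor \cite{LPT}, one requires of an entropy solution that
\begin{equation}\label{entropy}
\p_t\eta^\psi+\p_xq^\psi\le E\,\eta^{\psi'}\qquad\hbox{for every convex }\psi .
\end{equation}
Such solutions were constructed by means of artificial viscosity or difference schemes: see \cite{DiP,DCL,LPT,LPS} for gas dynamics and \cite{MN} for the semiconductor model. The family \eqref{entropy} is equivalent to a kinetic equation with a nonnegative defect measure, on which finer results such as \cite{LPT,V} are based.

The physical viscosity behaves differently. A smooth solution of \eqref{NSP} satisfies
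\begin{equation}\label{viscent}
\p_t\eta^\psi+\p_xq^\psi-E\,\eta^{\psi'}=\nu\,\p_x(\Pi u_x)-\nu\Pi_u\,u_x^2-\nu\Pi_h\,u_xh_x,
\end{equation}
where $\Pi(u,h)\triangleq\int\psi'(u+hz)\omega\,dz$. The last term vanishes for the energy. For other entropies it has no sign, and in a shock layer it is as large as the term before it. Chen \& Perepelitsa \cite{CP} showed that the inviscid limit can be taken in spite of this. We recall their result, restricted to data in $H^\infty$.

\begin{thm}[\cite{CP}]\label{ThmCP}
Let $\gamma>1$, and let $\bar\rho>0$ and $\bar u$ be smooth monotone functions which are constant near $+\infty$ and near $-\infty$. Let $(\rho^\nu,u^\nu)$ be the smooth solutions of the first two equations of \eqref{NSP} with $E=0$, for data such that $\rho^\nu_0>0$ and $(\rho_0^\nu-\bar\rho,u_0^\nu-\bar u)\in H^\infty$. Assume that the initial energy relative to $(\bar\rho,\bar u)$ and the quantities
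\[
\nu^2\int_\R\frac{|\p_x\rho_0^\nu|^2}{(\rho_0^\nu)^3}\,dx,\qquad\int_\R\rho_0^\nu|u_0^\nu-\bar u|\,dx
\]
are bounded as $\nu\to0$. Then a subsequence of $(\rho^\nu,m^\nu)$ converges almost everywhere to a finite-energy weak solution of the Euler equations, which satisfies $\p_t\eta^\psi+\p_xq^\psi\le0$ for $\psi\in\{\pm1,\pm v,v^2\}$.
\end{thm}

This theorem has been extended to general pressure laws \cite{SS}, and to nonlocal forces and plasmas with density-dependent viscosities \cite{CCYZ,CHWY}. To the best of our knowledge, no entropy other than the energy has been shown to be dissipated in these limits. More is known when the limit is identified with a special solution, such as a shock \cite{HL,KV,MY} or a solution of small total variation \cite{CKV}. For general data the limit is not known to have bounded variation, so \eqref{entropy} cannot be checked shock by shock. It has therefore remained open whether the physical viscosity selects entropy solutions in the sense of \eqref{entropy}.

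Our main result says that it does. Set $e(\rho)\triangleq\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}$.

\begin{thm}\label{ThmMain}
Let $\gamma>1$. Assume that the data \eqref{data} satisfy $\rho_0^\nu>0$, $(\rho_0^\nu-1,u_0^\nu,E_0^\nu)\in H^\infty$ and
\begin{equation}\label{E0}
\sup_\nu\int_\R\Bigl(\rho_0^\nu|u_0^\nu|^2+e(\rho_0^\nu)+|E_0^\nu|^2+\nu^2\frac{|\p_x\rho_0^\nu|^2}{(\rho_0^\nu)^3}\Bigr)dx<\infty .
\end{equation}
Denote by $(\rho^\nu,u^\nu,E^\nu)$ the global smooth solution of \eqref{NSP}-\eqref{data}. Then every sequence $\nu\to0$ has a subsequence along which
\[
(\rho^\nu,m^\nu)\to(\rho,\rho u)\ \hbox{ in }L^1_{loc}([0,\infty)\times\R),\qquad E^\nu\rightharpoonup E\ \hbox{ weakly-$*$ in }L^\infty .
\]
Every such limit is a finite-energy weak solution of the Euler-Poisson system. It satisfies \eqref{entropy} in $\mathcal D'((0,\infty)\times\R)$ for every convex $\psi\in C^1(\R)$ with $|\psi(v)|\le C(1+v^2)$.

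Assume in addition that
\begin{equation}\label{prep}
(\rho_0^\nu,m_0^\nu)\to(\rho_0,m_0)\ \hbox{ in }L^1_{loc}(\R),\qquad\nu^2\int_\R\frac{|\p_x\rho_0^\nu|^2}{(\rho_0^\nu)^3}\,dx\to0 .
\end{equation}
Then, for the same $\psi$ and all nonnegative $\zeta\in C_c^\infty([0,\infty)\times\R)$,
\begin{equation}\label{entropy0}
\int_0^\infty\!\!\int_\R\bigl(\eta^\psi\zeta_t+q^\psi\zeta_x+E\eta^{\psi'}\zeta\bigr)dx\,dt+\int_\R\eta^\psi(\rho_0,m_0)\,\zeta(0,x)\,dx\ge0 .
\end{equation}
\end{thm}

\begin{rem}
No smallness, pointwise bound or bound on the variation is assumed uniformly in $\nu$, and the limit may contain vacuum. The compactness assertion is an adaptation of \cite{CP}. The new assertions are \eqref{entropy} and \eqref{entropy0}.
\end{rem}

\begin{rem}
The proof uses the planar symmetry, the constancy of the viscosity and the $\gamma$-law. We make no claim about uniqueness of the limit.
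\end{rem}

Theorem \ref{ThmMain} comes from a dissipative structure which is present at each fixed viscosity. Up to affine terms, a convex function is a superposition of the Kruzhkov functions $\psi(v)=(v-s)_+$. We denote their pairs by $(\eta_s,q_s)$, so that
\[
\eta_s=N\bigl(\rho(u-s),\rho h\bigr)\qquad\hbox{with}\qquad N(w,G)\triangleq\int(w+Gz)_+\,\omega(z)\,dz .
\]
We modify both arguments by means of an auxiliary density $r=e^{2\phi}$. Let
\begin{equation}\label{G}
G(\rho,\phi)\triangleq\frac1\gamma\Bigl(r^{1+\theta}+\frac{1+\theta}{\theta}\,\rho^\gamma r^{-\theta}\Bigr).
\end{equation}
On a circle $\T$ of any length, define
\begin{equation}\label{J}
\cJ_s[\rho,u]\triangleq\inf_{\phi\in C^1(\T)}\int_\T N\bigl(\rho(u-s)+\nu\phi_x,\;G(\rho,\phi)\bigr)\,dx .
\end{equation}
The minimum of $G$ is $\rho h$, attained at $r=\rho$. Hence $\cJ_s=\int\eta_s\,dx$ when $\nu=0$.

\begin{thm}\label{ThmLyap}
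Let $\gamma>1$ and $\nu>0$. Let $(\rho,u)$, with $\rho>0$, be a smooth solution on $[0,T]\times\T$ of
\begin{equation}\label{NSf}
\p_t\rho+\p_x(\rho u)=0,\qquad\p_t(\rho u)+\p_x\bigl(\rho u^2+P(\rho)\bigr)=\nu\,\p_x^2u+\rho f .
\end{equation}
For $a\in\R$ put $s(t)=a+\int_0^t\|f\|_{L^\infty(\T)}\,dt'$. Then $\cJ_{s(t)}[\rho(t),u(t)]$ is nonincreasing in $t$. In particular, each $\cJ_a$ is a Lyapunov functional of the unforced Navier-Stokes equations.
\end{thm}

The same argument completes Theorem \ref{ThmCP}, for arbitrary end states.

\begin{cor}\label{CorNS}
Every limit in Theorem \ref{ThmCP} satisfies $\p_t\eta^\psi+\p_xq^\psi\le0$ in $\mathcal D'((0,\infty)\times\R)$ for all convex $\psi\in C^1(\R)$ with $|\psi(v)|\le C(1+v^2)$.
\end{cor}

We also obtain the kinetic formulation. Let $\chi\triangleq\frac\rho h\,\omega\bigl(\frac{v-u}h\bigr)$, with $\chi=0$ where $\rho=0$.

\begin{cor}\label{CorKin}
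For every limit in Theorem \ref{ThmMain} there is a nonnegative Radon measure $\mathsf m$ on $(0,\infty)\times\R_x\times\R_v$ such that
\[
\p_t\chi+\p_x\bigl((\theta v+(1-\theta)u)\chi\bigr)+E\,\p_v\chi=-\p_v^2\mathsf m .
\]
The same holds, with $E=0$, for every limit in Theorem \ref{ThmCP}.
\end{cor}

The proof of Theorem \ref{ThmMain} has three steps. In the first one we differentiate \eqref{J} in time. The function $G$ is designed so that $G-\rho G_\rho-G_\phi$ does not depend on $\rho$. Together with the Euler-Lagrange equations, this removes every derivative of $\rho$ and $u$ from the dissipation. Its sign then reduces to the monotonicity of $\sinh(y)/y$.

Two earlier ideas are related to this construction. If $r=\rho$, the velocity in \eqref{J} is $u+\frac\nu2\rho_x/\rho^2$. It lies halfway between $u$ and the effective velocity of Kanel' \cite{K} and Bresch \& Desjardins \cite{BD}; intermediate velocities of this kind appear in the $\kappa$-entropy of \cite{BDZ}. An exact dissipation identity for a minimum over an auxiliary function has recently been obtained by Mei \& Yuan \cite{MY}. Their functional is a weighted relative energy with respect to deformations of one shock profile, and it serves to prove the stability of that shock.

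In the second step we show that the minimizer is close to the inviscid one when $\nu$ is small. In the third step we localize. A cut-off in \eqref{J} would create terms which are hard to control near vacuum. We let the \textit{level} $s$ depend on $(t,x)$ instead, and recover a test function from its level sets after the passage to the limit.

Section 2 collects the properties of $N$ and $G$ and the compactness results that we quote. Section 3 contains the proofs of Theorems \ref{ThmMain}-\ref{ThmLyap} and Corollaries \ref{CorNS}-\ref{CorKin}.

\section{Preliminary}
The letters $C$ and $c$ denote positive constants. Except in Subsection \ref{step1}, where $\nu$ is fixed, they do not depend on $\nu$.

The function $\Theta(y)\triangleq\int_{-\infty}^y\omega\,dz$ is an increasing bijection from $[-1,1]$ onto $[0,1]$. We denote its inverse by $\tau(p)$ and put
\[
\sigma(p)\triangleq-\int_0^p\tau(p')\,dp',\qquad0\le p\le1 .
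\]

\begin{prop}\label{PropN}
The function $\sigma$ is strictly concave and $1$-Lipschitz on $[0,1]$ and smooth in $(0,1)$, and
\begin{equation}\label{sigma}
c\min(p,1-p)\le\sigma(p)\le\min(p,1-p),\qquad\sigma\,\tau'=\frac\theta{1+\theta}(1-\tau^2).
\end{equation}
For $G>0$ the function $N$ is of class $C^1$, and
\begin{equation}\label{dual}
N(w,G)=\max_{0\le p\le1}\bigl(pw+\sigma(p)G\bigr).
\end{equation}
The unique maximizer is $p=\Theta(w/G)$, and $(N_w,N_G)=(p,\sigma(p))$. For each $\ep>0$ there is $c_\ep>0$ such that, for $p\in[0,1]$,
\begin{equation}\label{gap}
N(w,G)-pw-\sigma(p)G\ge c_\ep(|w|+G)\quad\hbox{if}\quad|p-\Theta(w/G)|\ge\ep .
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma'=-\tau$, and $\sigma(0)=\sigma(1)=0$ because $\omega$ is even. In $(0,1)$,
\[
\tau'=\frac1{\omega(\tau)},\qquad\sigma=-\int_{-1}^\tau z\omega\,dz=\frac\theta{1+\theta}(1-\tau^2)\,\omega(\tau).
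\]
This gives the assertions on $\sigma$. The definition of $N$ gives $N=pw+\sigma(p)G$ and the formula for its gradient, with $p=\Theta(w/G)$. This $p$ maximizes the strictly concave function in \eqref{dual}. The maximizer remains unique when $G=0$ and $w\ne0$, and it is continuous on the compact set $\{|w|+G=1,\ G\ge0\}$. So \eqref{gap} follows by compactness and homogeneity.
\end{proof}

In particular, $N$ is convex, positively homogeneous, $1$-Lipschitz in each variable, and $w_+\le N(w,G)\le(w+G)_+$. Differentiating \eqref{pair} with respect to the level, we get
\begin{equation}\label{ds}
\p_s\eta_s=-\rho p_*,\qquad\p_sq_s=-\rho up_*-\rho^{1+\theta}\sigma(p_*),\qquad p_*\triangleq\Theta\Bigl(\frac{u-s}h\Bigr).
\end{equation}

We turn to the function \eqref{G}. Let $I(\rho)\triangleq\rho^{\gamma-1}/(\gamma-1)$ be the enthalpy, and let $\bar\phi\triangleq\frac12\log\rho$.

\begin{prop}\label{PropG}
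For $\rho>0$ and $r=e^{2\phi}$ we have
\begin{align}
G_\phi&=(\gamma+1)\,r^{-\theta}\bigl(P(r)-P(\rho)\bigr),\label{G1}\\
G-\rho G_\rho-G_\phi&=-r^{1+\theta},\label{G2}\\
(\gamma+1)G-G_\phi&=2(\gamma+1)\,\rho\,r^{-\theta}I(\rho),\label{G3}\\
G-\rho h&\ge c\,\rho^{1+\theta}(\phi-\bar\phi)^2,\label{G4}\\
\rho r\bigl(I(\rho)-I(r)\bigr)^2&\le\bigl(P(\rho)-P(r)\bigr)^2.\label{G5}
\end{align}
Moreover, $\delta_2\triangleq\rho h-G+(\phi-\bar\phi)G_\phi$ is nonnegative, and for each $\ep>0$,
\begin{equation}\label{G6}
|r^{1+\theta}-\rho^{1+\theta}|\le\ep\rho^{1+\theta}+C_\ep\delta_2 .
\end{equation}
\end{prop}

\begin{proof}
The three identities follow by differentiation, since $\p_\phi=2r\p_r$ and $\gamma=1+2\theta$. With $y=2(\phi-\bar\phi)$ we may write
\[
G=\frac{\rho^{1+\theta}}\gamma\Bigl(e^{(1+\theta)y}+\frac{1+\theta}\theta e^{-\theta y}\Bigr).
\]
Thus $G=\rho h$ and $G_\phi=0$ at $y=0$, and $G_{\phi\phi}\ge c\rho^{1+\theta}$ everywhere. This proves \eqref{G4}. With $\Lambda(a)=a\log a-a+1\ge0$, the same formula gives
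\[
\delta_2=\frac{\rho^{1+\theta}}\gamma\Bigl(\Lambda\bigl(e^{(1+\theta)y}\bigr)+\frac{1+\theta}\theta\Lambda\bigl(e^{-\theta y}\bigr)\Bigr),
\]
and \eqref{G6} follows from $|a-1|\le\ep+C_\ep\Lambda(a)$. Finally, after division by $4(\rho r)^\gamma$, inequality \eqref{G5} becomes
\[
\Bigl(\frac{\sinh((\gamma-1)y/2)}{\gamma-1}\Bigr)^2\le\Bigl(\frac{\sinh(\gamma y/2)}\gamma\Bigr)^2 .
\]
This holds because $\sinh(a)/a$ increases for $a>0$.
\end{proof}

The last two propositions are quoted from the literature. The pressure constant used there differs from ours by a rescaling.

\begin{prop}[{\cite{LPT} and \cite[Section 2]{CP}}]\label{PropLPT}
If $\psi(v)=\frac12v|v|$, then $q^\psi\ge c\rho(|u|^3+h^3)$. If $\psi\in C_c^2(\R)$, then $|\eta^\psi|+|q^\psi|$ is bounded by $C_\psi\rho$ when $\gamma\le3$, and by $C_\psi\rho(1+\rho^\theta)$ when $\gamma>3$.
\end{prop}

\begin{prop}[{\cite[Sections 5--8]{CP}}]\label{PropCC}
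Let $\gamma>1$, and let $\rho^\nu>0$ and $u^\nu$ be sequences of functions such that $(\rho^\nu)^{\gamma+1}+(\rho^\nu)^{\gamma+\theta}+\rho^\nu|u^\nu|^3$ is bounded in $L^1_{loc}([0,\infty)\times\R)$. Assume that, for each $\psi\in C_c^2(\R)$, the sequence $\p_t\eta^\psi(\rho^\nu,m^\nu)+\p_xq^\psi(\rho^\nu,m^\nu)$ is relatively compact in $H^{-1}_{loc}$. Then a subsequence of $(\rho^\nu,m^\nu)$ converges almost everywhere and in $L^1_{loc}$.
\end{prop}

We shall also use Murat's lemma \cite{M} in its usual form. A sequence is relatively compact in $H^{-1}_{loc}$ if it is bounded in $W^{-1,q}_{loc}$ for some $q>2$ and is the sum of a sequence relatively compact in $H^{-1}_{loc}$ and a sequence bounded in $L^1_{loc}$.

\section{The proof of entropy inequalities}
The three steps below concern System \eqref{NSf} with a general force. We return to the Poisson coupling in Subsection \ref{secmain}.

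\subsection{First Step: An Exact Dissipation Identity}\label{step1}
Fix $\nu>0$, a smooth solution of \eqref{NSf} on $[0,T]\times\T$ with $\rho>0$, and a level $s\in C^1([0,T];C^\infty(\T))$. Put
\[
w\triangleq u-s,\qquad F\triangleq f-s_t-us_x,
\]
so that
\begin{equation}\label{weq}
\p_t(\rho w)+\p_x\bigl(\rho uw+P(\rho)-\nu u_x\bigr)=\rho F .
\end{equation}
Let $\cJ(t)$ be given by \eqref{J} with this variable level. We first describe the minimization at a fixed time.

\begin{lem}\label{LemMin}
The function $\cJ$ is Lipschitz on $[0,T]$. At each time, one of the following holds.
\begin{itemize}
\item[(a)] $\cJ=p\int_\T\rho w\,dx$ for a constant $p\in\{0,1\}$.
\item[(b)] The infimum is attained at a smooth $\phi$, and there is a smooth function $p:\T\to(0,1)$ such that
\begin{equation}\label{EL}
\rho w+\nu\phi_x=\tau(p)\,G,\qquad\nu p_x=\sigma(p)\,G_\phi .
\end{equation}
\end{itemize}
\end{lem}

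\begin{proof}
Denote the integral in \eqref{J} by $J(\phi)$. By density, the infimum may be taken over $H^1(\T)$. Suppose that $J(\phi)\le J(0)$. Taking $p=1$ in \eqref{dual} bounds $\int(\phi_x)_+\,dx$, and hence $\|\phi_x\|_{L^1}$. Taking $p=\frac12$ bounds $\int G\,dx$. Since $G\to\infty$ as $|\phi|\to\infty$, we obtain
\begin{equation}\label{apriori}
\|\phi\|_{L^\infty}+\|\phi_x\|_{L^1}\le C,
\end{equation}
uniformly in $t\in[0,T]$. For $\|\phi\|_{L^\infty}\le C$ the functions $t\mapsto J(\phi)$ are uniformly Lipschitz. Therefore $\cJ$ is Lipschitz.

Now fix $t$. By \eqref{apriori} and the direct method, $J(\phi)+\frac{\ep\nu}2\int\phi_x^2\,dx$ has a minimizer $\phi^\ep\in H^1(\T)$, which satisfies \eqref{apriori}. The minimum values tend to $\cJ$ as $\ep\to0$. Hence
\[
J(\phi^\ep)\to\cJ,\qquad\ep\int(\phi_x^\ep)^2dx\to0 .
\]
Let $p^\ep=N_w(\rho w+\nu\phi_x^\ep,G(\rho,\phi^\ep))$ and $\tilde p^\ep=p^\ep+\ep\phi_x^\ep$. The Euler-Lagrange equation is
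\[
\nu\tilde p^\ep_x=\sigma(p^\ep)\,G_\phi(\rho,\phi^\ep).
\]
So the functions $\tilde p^\ep$ are uniformly Lipschitz, and $\tilde p^\ep-p^\ep\to0$ in $L^2$. Along a subsequence, $\tilde p^\ep$ converges uniformly to a function $p$ with values in $[0,1]$, and $\phi^\ep\to\phi$ boundedly almost everywhere. The second equation of \eqref{EL} follows. Furthermore, by \eqref{dual} and an integration by parts,
\[
J(\phi^\ep)=\int\Bigl(p^\ep\rho w+\sigma(p^\ep)\bigl(G-\phi^\ep G_\phi\bigr)(\rho,\phi^\ep)\Bigr)dx-\ep\nu\int(\phi_x^\ep)^2dx,
\]
whence
\[
\cJ=\int\bigl(p\rho w+\sigma(p)(G-\phi G_\phi)\bigr)dx .
\]

By \eqref{sigma} we have $|p_x|\le C\min(p,1-p)$. Gronwall's lemma shows that $p\equiv0$, or $p\equiv1$, or $0<p<1$ on $\T$. The first two cases give (a).

In the third case, $0<\tilde p^\ep<1$ for small $\ep$. At a point where $\nu\phi^\ep_x>G+\rho|w|$ we would have $p^\ep=1$ and $\tilde p^\ep>1$. At a point where $\nu\phi^\ep_x<-G-\rho|w|$ we would have $\tilde p^\ep<0$. Hence $\phi^\ep_x$ is uniformly bounded, so that $p^\ep\to p$ and $\phi^\ep\to\phi$ uniformly. For small $\ep$ we thus have $0<p^\ep<1$, which means that $\rho w+\nu\phi^\ep_x=\tau(p^\ep)G(\rho,\phi^\ep)$. Therefore $\phi^\ep\to\phi$ in $W^{1,\infty}$, the function $\phi$ is a minimizer, and \eqref{EL} holds. Its solutions are smooth, since it is a smooth system of ordinary differential equations.
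\end{proof}

In case (a) we set $\phi=\bar\phi$; note that $\sigma(p)=0$ in this case. From now on, $\sigma$ and $\tau$ stand for $\sigma(p)$ and $\tau(p)$, and $r=e^{2\phi}$.

\begin{prop}\label{PropId}
At every $t\in(0,T)$ where $\cJ$ is differentiable,
\begin{equation}\label{identity}
\frac{d\cJ}{dt}+\cD=\cS\triangleq\int_\T\bigl(\rho pF-\sigma r^{1+\theta}s_x\bigr)dx,
\end{equation}
where
\begin{align*}
\cD\triangleq\frac{\gamma+1}\nu\int_\T\sigma r^{-\theta}\Bigl\{&\bigl(P(\rho)-P(r)\bigr)^2-\tau^2\rho r\bigl(I(\rho)-I(r)\bigr)^2\\
&+\rho r\Bigl(r^\theta w-\tau\bigl(I(\rho)+I(r)\bigr)\Bigr)^2\Bigr\}dx\ \ge\ 0 .
\end{align*}
\end{prop}

\begin{proof}
The sign of $\cD$ follows from \eqref{G5} and $|\tau|\le1$.

In case (a), \eqref{dual} gives $\cJ\ge p\int\rho w\,dx$ at all times, with equality at the time $t$. The two derivatives therefore agree at $t$, and \eqref{identity} follows from \eqref{weq}.

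In case (b), keep $\phi$ fixed and let the time vary. Then $\cJ\le J(\phi)$, with equality at the time $t$. Using Proposition \ref{PropN} and \eqref{weq}, we get
\begin{align*}
\frac{d\cJ}{dt}&=\int\bigl(p\,\p_t(\rho w)+\sigma G_\rho\,\p_t\rho\bigr)dx\\
&=\int\Bigl(p_x\bigl(\rho uw+P(\rho)-\nu u_x\bigr)-\sigma G_\rho(u\rho_x+\rho u_x)+\rho pF\Bigr)dx .
\end{align*}
Since $\sigma'=-\tau$, the equations \eqref{EL} imply
\[
(\sigma G)_x=-\tau Gp_x+\sigma G_\rho\rho_x+\nu p_x\phi_x=\sigma G_\rho\rho_x-\rho wp_x .
\]
Thus $\int u(\rho wp_x-\sigma G_\rho\rho_x)\,dx=\int\sigma Gu_x\,dx$. The total coefficient of $u_x$ is then $\sigma(G-\rho G_\rho-G_\phi)$. By \eqref{G2} it equals $-g$, where $g\triangleq\sigma r^{1+\theta}$. Writing $u_x=w_x+s_x$, we arrive at
\begin{equation}\label{reduced}
\frac{d\cJ}{dt}=\cS+\int\bigl(p_xP(\rho)+g_xw\bigr)dx .
\end{equation}

Set
\[
B\triangleq2\tau r^{-\theta}I(\rho),\qquad B_*\triangleq2\tau r^{-\theta}I(r)=\frac{\tau r^\theta}\theta .
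\]
From $r^{1+\theta}=e^{(\gamma+1)\phi}$, \eqref{EL} and \eqref{G3} we find
\begin{equation}\label{gx}
\nu g_x=g\bigl(-\tau G_\phi+(\gamma+1)(\tau G-\rho w)\bigr)=-(\gamma+1)\,g\rho\,(w-B).
\end{equation}
On the other hand, the identity in \eqref{sigma} gives
\[
\p_x\Bigl(\frac{1+\theta}\theta P(r)\,\tau\sigma\Bigr)
=\Bigl(P(r)-\frac{\tau^2r^\gamma}\theta\Bigr)p_x+\frac{1+\theta}\theta\,\tau\sigma r^{\gamma-1}r_x
=p_xP(r)+g_xB_* .
\]
We subtract this exact derivative from the integrand in \eqref{reduced}, and use \eqref{EL}, \eqref{G1} and \eqref{gx}:
\begin{align*}
\frac{d\cJ}{dt}-\cS&=\int\Bigl(p_x\bigl(P(\rho)-P(r)\bigr)+g_x(w-B_*)\Bigr)dx\\
&=-\frac{\gamma+1}\nu\int\sigma\Bigl(r^{-\theta}\bigl(P(\rho)-P(r)\bigr)^2+\rho r^{1+\theta}(w-B)(w-B_*)\Bigr)dx .
\end{align*}
Since $(w-B)(w-B_*)=\bigl(w-\frac{B+B_*}2\bigr)^2-\bigl(\frac{B-B_*}2\bigr)^2$, the right-hand side is $-\cD$.
\end{proof}

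For the level in Theorem \ref{ThmLyap} we have $s_x=0$ and $F\le0$. Hence $\cS\le0$, and Theorem \ref{ThmLyap} is proved.

\subsection{Second Step: Comparison with the Inviscid Entropies}
We now consider a family of smooth solutions $(\rho,u,f)=(\rho^\nu,u^\nu,f^\nu)$ of \eqref{NSf} on $[0,T]\times\R$, with $\rho>0$. Let $\cK\subset(0,\infty)\times\R$ be a compact rectangle, let $(\rho_\pm,u_\pm)$ be two points of its interior, and put
\[
\Omega(t)\triangleq\{x:(\rho,u)(t,x)\notin\cK\},\qquad\xi\triangleq\frac{\nu\rho_x}{2\rho^2}.
\]
We make two assumptions.
\begin{itemize}
\item[(A1)] For each $\nu$, as $x\to\pm\infty$ and uniformly in $t$, $(\rho,u)$ tends to $(\rho_\pm,u_\pm)$ and its first and second $x$-derivatives tend to zero.
\item[(A2)] Uniformly in $\nu$,
\[
\|f\|_{L^\infty}+\sup_t\Bigl(\int_{\Omega(t)}(1+\rho^\gamma+\rho u^2)\,dx+\int\rho\xi^2dx\Bigr)+\nu\int_0^T\!\!\int(u_x^2+h_x^2)\,dx\,dt\le C .
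\]
\end{itemize}
In order to apply the first step, we close the line into a long circle.

\begin{lem}\label{LemPer}
For each $\nu$ there are $L\ge1/\nu$ and a smooth solution of \eqref{NSf} on $[0,T]\times(\R/4L\mathbb Z)$, with positive density, which coincides with $(\rho,u,f)$ for $|x|\le L$. These solutions satisfy {\rm(A2)} on their circles, with a constant independent of $\nu$.
\end{lem}

\begin{proof}
Let $\kappa:[1,3]\to[0,1]$ be smooth, equal to $1$ near $1$ and to $0$ near $3$. Write $\kappa_L(x)=\kappa(x/L)$ and $(\rho^-,m^-)(t,x)=(\rho,m)(t,x-4L)$. We keep the solution on $[-L,L]$, and on $[L,3L]$ we set
\[
m_L=\kappa_Lm+(1-\kappa_L)m^-,\qquad
\rho_L=\kappa_L\rho+(1-\kappa_L)\rho^--\kappa_L'\int_0^t(m-m^-)\,dt' .
\]
This is a smooth $4L$-periodic solution of the continuity equation.

Let $L\to\infty$ with $\nu$ fixed. By (A1), the values of $(\rho_L,m_L)$ on $[L,3L]$ approach the segment joining the points $(\rho_\pm,\rho_\pm u_\pm)$. Hence $(\rho_L,m_L/\rho_L)\in\cK$ there for large $L$. We define $f_L$ by the momentum equation. On $[L,3L]$, the first and second $x$-derivatives of $(\rho_L,m_L)$ tend to zero, and $|\p_tm_L|\le C\|f\|_{L^\infty}+o(1)$. Thus $|f_L|\le C$ for large $L$. Finally,
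\[
\int_L^{3L}|\p_x(\rho_L,m_L)|^2dx\le C\int_{|x|\ge L}|\p_x(\rho,u)|^2dx+\frac CL,
\]
which gives the remaining bounds in (A2).
\end{proof}

Let $M=\max_\cK(|u|+h)$. We call a level $s\in C^\infty([0,T]\times\R)$ \textit{admissible} if, for some $A>0$, it equals a constant $s_\infty\ge2M+4$ for $|x|\ge A$. Recall that $p_*=\Theta(w/h)$, and that $\eta_s$ and $q_s$ are now evaluated at $s=s(t,x)$.

\begin{prop}\label{PropLevel}
Assume {\rm(A1)-(A2)}, and let $s$ be admissible and independent of $\nu$. Then, as $\nu\to0$,
\begin{equation}\label{level}
\int_0^T\!\!\int_{-A}^A\bigl((s_t-f)\,\p_s\eta_s+s_x\,\p_sq_s\bigr)dx\,dt+\mathcal I^\nu\ge-\frac{C_0}{s_\infty}-o(1),
\end{equation}
where $C_0$ is independent of $\nu$ and $s$, and
\[
\mathcal I^\nu=\int_{-A}^A\bigl(\eta_s+\rho|\xi|\bigr)\big|_{t=0}\,dx .
\]
If $s(0,\cdot)\equiv s_\infty$, then \eqref{level} holds with $\mathcal I^\nu=0$.
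\end{prop}

To prove it, we take $\nu<1/A$ and work with the periodic solutions of Lemma \ref{LemPer}. The level is extended to the circle by $s_\infty$. Constants other than $C_0$ may depend on $s$. Let $\Omega^*(t)=\Omega(t)\cup[-A,A]$. Then
\begin{equation}\label{Omega}
\int_{\Omega^*}\bigl(1+\rho(1+|w|+h)^2\bigr)dx\le C,\qquad w+h\le-2\ \hbox{ outside }\Omega^* .
\end{equation}
With $(p,\phi)$ as in the first step, we measure the distance to the inviscid minimizer by
\[
\cR(t)\triangleq\int_\T(\rho\delta_1+\sigma\delta_2)\,dx,\qquad\delta_1\triangleq N(w,h)-pw-\sigma h\ge0,
\]
where $\delta_2$ is defined in Proposition \ref{PropG}. Outside $\Omega^*$ we have $N(w,h)=0$. Since $\sigma\le p$, it follows that
\begin{equation}\label{outside}
p_*=0\quad\hbox{and}\quad\delta_1\ge2p\qquad\hbox{outside }\Omega^* .
\end{equation}

\begin{lem}\label{LemR}
There are measurable functions $a_\nu$ such that $\cR\le a_\nu$ on $[0,T]$ and $\int_0^Ta_\nu\,dt\to0$ as $\nu\to0$.
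\end{lem}

\begin{proof}
Note that $\rho\xi=\nu\bar\phi_x$. In case (b) of Lemma \ref{LemMin}, we integrate $\nu p(\phi-\bar\phi)_x$ by parts and use \eqref{EL} to get
\[
\cJ=\int\Bigl(\rho p(w+\xi)+\sigma\bigl(G-(\phi-\bar\phi)G_\phi\bigr)\Bigr)dx .
\]
This formula also holds in case (a), because $\int\rho\xi\,dx=0$. It can be rewritten as
\begin{equation}\label{Rid}
\cR=\int\eta_s\,dx-\cJ+\int\rho p\xi\,dx .
\end{equation}

Next we bound $\cJ$ from below. Fix $\ep\in(0,1)$ and let $Q_\ep=\{\ep\le\rho\le1/\ep,\ |w|\le1/\ep\}$. The function $p_*=\Theta(w/h)$ is continuous for $\rho>0$ and vanishes for $w+h\le0$. We may therefore choose $\Xi\in C_c^\infty((0,\infty)\times\R)$ such that
\[
0\le\Xi\le1,\qquad|\Xi-p_*|\le\ep\ \hbox{ on }Q_\ep,\qquad\Xi=0\ \hbox{ if }w+h\le-2 .
\]
Put $\bar p=\Xi(\rho,w)$ and $\bar\sigma=\sigma(\bar p)$. Both vanish outside $\Omega^*$. For any $\varphi\in C^1(\T)$, \eqref{dual} yields
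\[
J(\varphi)\ge\int\rho(\bar pw+\bar\sigma h+\bar p\xi)\,dx+\int\Bigl(\bar\sigma\bigl(G(\rho,\varphi)-\rho h\bigr)-\nu\bar p_x(\varphi-\bar\phi)\Bigr)dx .
\]
A nonnegative function $Z$ on $\R^2$ with bounded second derivatives satisfies $|\nabla Z|^2\le CZ$. We apply this to $\Xi$ and $1-\Xi$. By \eqref{sigma} and the compactness of the support of $\Xi$,
\[
\bar p_x^2\le C_\ep\,\bar\sigma\rho^{1+\theta}(h_x^2+w_x^2).
\]
By \eqref{G4} and Young's inequality, the second integrand above is at least $-C_\ep\nu^2(h_x^2+w_x^2)$. As for the first one,
\[
\int\bigl(\eta_s-\rho(\bar pw+\bar\sigma h)\bigr)dx\le\int_{\Omega^*}\rho(|w|+h)|\bar p-p_*|\,dx\le C\ep^{\alpha},\qquad\alpha=\min\bigl(\tfrac12,\theta\bigr).
\]
Indeed, by \eqref{Omega}, the set where $(\rho,w)\in Q_\ep$ contributes $O(\ep)$ and the set where $\rho<\ep$ contributes $O(\sqrt\ep)$. On the remaining set we have $|w|+h\ge c\ep^{-\alpha}$. Taking the infimum over $\varphi$, we conclude that
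\begin{equation}\label{lower}
\int\eta_s\,dx-\cJ\le C\ep^\alpha+\int_{\Omega^*}\rho|\xi|\,dx+C_\ep\nu^2\int(h_x^2+w_x^2)\,dx .
\end{equation}

It remains to treat the terms containing $\xi$. We have $\rho\xi^2=\frac14\nu^2\rho^{-\gamma}h_x^2$. Outside $\Omega^*$ the density is bounded below, so \eqref{outside} gives
\[
\rho p|\xi|\le\rho p+\rho\xi^2\le\tfrac12\rho\delta_1+C\nu^2h_x^2 .
\]
In $\Omega^*$ we use the Cauchy-Schwarz inequality and (A2) where $\rho<\ep$, and $|\xi|\le\ep+\xi^2/\ep$ where $\rho\ge\ep$. This gives
\[
\int_{\Omega^*}\rho|\xi|\,dx\le C\sqrt\ep+C_\ep\nu^2\int h_x^2\,dx .
\]
Inserting these bounds and \eqref{lower} in \eqref{Rid}, we obtain
\[
\cR\le C\ep^\alpha+C_\ep\nu^2\int(h_x^2+w_x^2)\,dx .
\]
By (A2), the time integral of the last term is at most $C_\ep\nu$. The lemma follows by letting $\ep=\ep(\nu)$ tend to zero slowly enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLevel}]
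By \eqref{ds}, the inviscid counterpart of $\cS$ is
\[
\cS_*\triangleq\int_\T\bigl(\rho p_*F-\sigma(p_*)\rho^{1+\theta}s_x\bigr)dx=\int_\T\bigl((s_t-f)\,\p_s\eta_s+s_x\,\p_sq_s\bigr)dx .
\]
Outside $\Omega^*$ we have $s_x=0$ and $F=f$. By \eqref{outside}, this region contributes at most $C\cR$ to $|\cS-\cS_*|$. In $\Omega^*$ the integrands differ by at most
\[
C\rho(1+|w|+h)|p-p_*|+C\sigma|r^{1+\theta}-\rho^{1+\theta}| .
\]
Where $\rho\ge\ep$ and $|p-p_*|\ge\ep$, the first term is at most $C_\ep\rho\delta_1$, by \eqref{gap}. Its integral over the rest of $\Omega^*$ is $O(\sqrt\ep)$, by \eqref{Omega}. The second term is controlled by \eqref{G6}. Hence
\[
|\cS-\cS_*|\le C\sqrt\ep+C_\ep\cR .
\]
Proposition \ref{PropId} and Lemma \ref{LemR} now give $\frac{d\cJ}{dt}\le\cS_*+C\sqrt\ep+C_\ep a_\nu$ almost everywhere. Since $\ep$ is arbitrary,
\begin{equation}\label{integrated}
0\le\cJ(T)\le\cJ(0)+\int_0^T\cS_*\,dt+o(1).
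\end{equation}

The region $|x|>A$ contributes to $\cS_*$ at most
\[
\|f\|_{L^\infty}\int_{\Omega(t)}\rho\,\mathbf 1_{u+h>s_\infty}\,dx\le\frac{C_0}{s_\infty}.
\]
Testing \eqref{J} with $\bar\phi$ gives $\cJ(0)\le\int\rho N(w+\xi,h)\,dx$. On $[-A,A]$ this integrand is at most $\eta_s+\rho|\xi|$. Wherever $s=s_\infty$, it is at most
\[
\rho(u+h+\xi-s_\infty)_+\le\frac\rho{s_\infty}\Bigl(\xi^2+(|u|+h)^2\,\mathbf 1_{\Omega(0)}\Bigr),
\]
whose integral is at most $C_0/s_\infty$ by (A2). After enlarging $C_0$, both assertions follow from \eqref{integrated}.
\end{proof}

\subsection{Third Step: Passage to the Limit and Localization}

\begin{prop}\label{PropLim}
Assume {\rm(A1)-(A2)}. Suppose that $(\rho^\nu,m^\nu)\to(\rho,m)$ in $L^1_{loc}([0,T]\times\R)$ and that $f^\nu\rightharpoonup f$ weakly-$*$ in $L^\infty$. Then, for all $a\in\R$ and all nonnegative $\zeta\in C_c^\infty((0,T)\times\R)$, the limit satisfies
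\begin{equation}\label{kruzhkov}
\int_0^T\!\!\int_\R\bigl(\eta_a\zeta_t+q_a\zeta_x-f\zeta\,\p_a\eta_a\bigr)dx\,dt\ge0 .
\end{equation}
If \eqref{prep} holds, we may take $\zeta\in C_c^\infty([0,T)\times\R)$, provided that the term $\int\eta_a(\rho_0,m_0)\zeta(0,x)\,dx$ is added on the left.
\end{prop}

\begin{proof}
By (A2) and Fatou's lemma, $m=0$ almost everywhere on $\{\rho=0\}$, and $\rho(1+u^2+h^2)$ is locally integrable. Here $u=m/\rho$ on $\{\rho>0\}$.

Let $s$ be admissible. Along the sequence, $\p_s\eta_s$ and $\p_sq_s$ are bounded by $C\rho^\nu(1+|u^\nu|+h(\rho^\nu))$. By (A2), this bound is locally uniformly integrable and tends to zero in $L^1_{loc}$ on $\{\rho=0\}$. Both functions are continuous in $(\rho,m)$ for $\rho>0$, so they converge strongly in $L^1_{loc}$. In the same way, under \eqref{prep}, $\mathcal I^\nu$ tends to $\mathcal I=\int_{-A}^A\eta_{s(0,x)}(\rho_0,m_0)\,dx$. Therefore the limit satisfies
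\begin{equation}\label{levellim}
\int_0^T\!\!\int_{-A}^A\bigl((s_t-f)\,\p_s\eta_s+s_x\,\p_sq_s\bigr)dx\,dt+\mathcal I\ge-\frac{C_0}{s_\infty}.
\end{equation}
If $s(0,\cdot)\equiv s_\infty$, this holds with $\mathcal I=0$ and without \eqref{prep}.

We may assume that $0\le\zeta\le1$ and that $\zeta=0$ for $|x|\ge A$. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,-1]$ and $\beta=1$ on $[0,\infty)$. For large $R$, $\ep>0$ and $y\in[0,1]$, we choose
\[
s=s^y(t,x)\triangleq a+R\,\beta\Bigl(\frac{y-\zeta(t,x)}\ep\Bigr).
\]
This level equals $s_\infty=a+R$ wherever $\zeta=0$, so it is admissible. We integrate \eqref{levellim} over $y\in[0,1]$. Since $(s_t,s_x)=-(\zeta_t,\zeta_x)\,\p_ys$ and $s^1\equiv a+R$,
\[
\int_0^1\bigl(s_t\,\p_s\eta_s+s_x\,\p_sq_s\bigr)dy=\zeta_t(\eta_{s^0}-\eta_{a+R})+\zeta_x(q_{s^0}-q_{a+R}).
\]
Let $\ep\to0$. Where $\zeta>0$ we have $s^0\to a$. Where $\zeta=0$ and $t>0$, the derivatives of $\zeta$ vanish. Moreover, $s^y\to a$ for $y<\zeta$, while $s^y=a+R$ for $y\ge\zeta$. By dominated convergence,
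\begin{align*}
\int_0^T\!\!\int_{-A}^A\Bigl(&\zeta_t(\eta_a-\eta_{a+R})+\zeta_x(q_a-q_{a+R})\\
&-f\bigl(\zeta\,\p_a\eta_a+(1-\zeta)\,\p_a\eta_{a+R}\bigr)\Bigr)dx\,dt+\mathcal I_R\ge-\frac{C_0}{a+R}.
\end{align*}
Here $\mathcal I_R=0$ if $\zeta(0,\cdot)=0$. Otherwise $\mathcal I_R=\int_{-A}^A(\zeta\eta_a+(1-\zeta)\eta_{a+R})\,dx$, evaluated on the initial data.

Finally, let $R\to\infty$. The functions $\eta_{a+R}$, $q_{a+R}$ and $\p_a\eta_{a+R}$ tend to zero pointwise and are dominated by $C\rho(1+u^2+h^2)$. This proves the proposition.
\end{proof}

\subsection{The proof of Theorem \ref{ThmMain}}\label{secmain}
We have to verify (A1)-(A2) and the hypotheses of Proposition \ref{PropCC}. The estimates are those of \cite{CP}, with the electric field taken into account. We fix $T$ and drop the index $\nu$.

\textit{Energy bounds.} Since $E_t=-\rho u$, we have
\[
\frac d{dt}\int\Bigl(\frac12\rho u^2+e(\rho)+\frac12E^2\Bigr)dx+\nu\int u_x^2\,dx=0 .
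\]
Integrating $E^2E_x\ge-bE^2$ over $(-\infty,x)$ and over $(x,\infty)$ gives $|E|^3\le3\int bE^2dx\le C$. Also $\int\rho E^2dx=\int bE^2dx\le C$. The effective velocity $U=u+2\xi$ satisfies $\rho(U_t+uU_x)+P(\rho)_x=\rho E$. Hence
\[
\frac d{dt}\int\Bigl(\frac12\rho U^2+e(\rho)\Bigr)dx+\nu\int h_x^2\,dx=\int\rho EU\,dx\le\int\rho U^2dx+C .
\]
By Gronwall's lemma and \eqref{E0}, (A2) holds with $f=E$ and $\cK=[\frac12,2]\times[-1,1]$.

For fixed $\nu$, these bounds control $\p_x\rho^{-1/2}$ in $L^2(\R)$ and $h_x$ in $L^1(\{\rho>2\})$. Since $\Omega(t)$ has bounded measure, $\rho$ is bounded above and below on $[0,T]$. As in the classical argument of Kanel' \cite{K}, the local smooth solution is therefore global, and $(\rho-1,u,E)\in C([0,T];H^k)$ for all $k$. This gives (A1).

\textit{Higher integrability.} Let $\kappa\in C_c^\infty(\R)$, and let $Y=\int_{-\infty}^x\kappa\rho\,dx'$, which is bounded. Testing the momentum equation with $\kappa Y$ yields
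\begin{align*}
\int\kappa^2\rho(P-\nu u_x)\,dx={}&\frac d{dt}\int\kappa Ym\,dx-\int\kappa m\Bigl(\int_{-\infty}^x\kappa'm\,dx'\Bigr)dx\\
&-\int Y\bigl(\kappa'(\rho u^2+P-\nu u_x)+\kappa\rho E\bigr)dx .
\end{align*}
The time integral of the right-hand side is bounded. By Young's inequality, $\rho^{\gamma+1}$ is bounded in $L^1_{loc}([0,T]\times\R)$.

Next take $\psi(v)=\frac12v|v|-v\,h(1)\int|z|\omega\,dz$. The function $\Pi$ in \eqref{viscent} then satisfies
\[
|\Pi|\le|u|+|h-h(1)|,\qquad|\p_x\Pi|\le|u_x|+|h_x| .
\]
As $\psi$ is odd, $\eta^\psi=\rho\int_0^u\Pi(u',h)\,du'$. Since $\rho(h-h(1))^2\le Ce(\rho)$, it follows that
\[
|\eta^\psi|+\rho\Pi^2\le C\bigl(\rho u^2+e(\rho)\bigr).
\]
Let $W$ be a primitive of $\kappa^2$. Multiplying \eqref{viscent} by $W$, we get
\[
\int\kappa^2\bigl(q^\psi-q^\psi(1,0)\bigr)dx=\frac d{dt}\int W\eta^\psi dx+\nu\int(W\Pi)_xu_x\,dx-\int W\Pi\rho E\,dx .
\]
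Every interval of length $|\Omega(t)|+1$ contains a point where $|u|\le1$. Hence $\|u\|_{L^\infty}^2\le C(1+\|u_x\|_{L^2}^2)$, and $\nu\iint\kappa^2\Pi^2\,dx\,dt\le C$. So the time integral of the right-hand side is bounded. By Proposition \ref{PropLPT}, $q^\psi\ge c\rho(|u|^3+h^3)-C(\rho u^2+P)$. Thus $\rho|u|^3+\rho^{\gamma+\theta}$ is bounded in $L^1_{loc}([0,T]\times\R)$.

\textit{Compactness.} Let $\psi\in C_c^2(\R)$. Then $\Pi$, $\Pi_u$ and $\Pi_h$ are bounded. In \eqref{viscent}, the term $\nu\p_x(\Pi u_x)$ tends to zero in $H^{-1}$, and the three terms $E\eta^{\psi'}$, $\nu\Pi_uu_x^2$ and $\nu\Pi_hu_xh_x$ are bounded in $L^1_{loc}$. By Proposition \ref{PropLPT}, $(\eta^\psi,q^\psi)$ is bounded in $L^q_{loc}$, with $q=\gamma+1$ if $\gamma\le3$ and $q=\frac{\gamma+\theta}{1+\theta}$ if $\gamma>3$. In both cases $q>2$. Murat's lemma and Proposition \ref{PropCC} give the convergent subsequence.

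The higher integrability implies that $\rho u^2$ and $P(\rho)$ converge in $L^1_{loc}$. So the limit is a weak solution of the Euler-Poisson system, with initial data $(\rho_0,m_0)$ if \eqref{prep} holds. By lower semicontinuity it has finite energy, and
\begin{equation}\label{cubic}
\rho(1+|u|^3+h^3)\in L^1_{loc}([0,\infty)\times\R).
\end{equation}

\textit{Entropy inequalities.} For affine $\psi$, \eqref{entropy} holds with equality, by the mass and momentum equations. Proposition \ref{PropLim} gives \eqref{entropy} for $\psi=(v-a)_+$, since in that case $\eta^{\psi'}=-\p_a\eta_a$. Subtracting $v-a$, we obtain it for $(a-v)_+$ as well. A convex function $\psi\in C^1$ can be written as
\[
\psi(v)=\psi(0)+\psi'(0)v+\int_0^\infty(v-a)_+\,d\psi'(a)+\int_{-\infty}^0(a-v)_+\,d\psi'(a),
\]
where $d\psi'\ge0$. If $\psi$ grows at most quadratically, then $\psi'$ grows at most linearly. By \eqref{cubic} and Fubini's theorem, we may integrate the inequalities against $d\psi'$. This proves \eqref{entropy}. Under \eqref{prep}, the same argument proves \eqref{entropy0}. The proof of Theorem \ref{ThmMain} is complete.

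\subsection{The proof of Corollary \ref{CorNS}}
\begin{proof}
Choose $\cK$ so that its interior contains the range of $(\bar\rho,\bar u)$. Outside $\cK$, the relative energy density dominates $c(1+\rho^\gamma+\rho u^2)$. Lemmas 3.1 and 3.2 of \cite{CP} bound the relative energy and $\nu^2\int\rho_x^2\rho^{-3}dx$ on $[0,T]$, together with $\nu\iint(u_x^2+h_x^2)\,dx\,dt$, uniformly in $\nu$. Thus (A2) holds with $f=0$. Assumption (A1) holds because $(\rho^\nu-\bar\rho,u^\nu-\bar u)\in C([0,T];H^k)$ for all $k$. Lemmas 3.3 and 3.4 of \cite{CP} bound $\rho^{\gamma+1}+\rho^{\gamma+\theta}+\rho|u|^3$ in $L^1_{loc}$. This gives the convergence in $L^1_{loc}$ and \eqref{cubic}. So Proposition \ref{PropLim} and the last paragraph of Subsection \ref{secmain} apply.
\end{proof}

\subsection{The proof of Corollary \ref{CorKin}}
\begin{proof}
By \eqref{kruzhkov},
\[
\mathsf m\triangleq-\bigl(\p_t\eta_v+\p_xq_v+E\,\p_v\eta_v\bigr)
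\]
is a nonnegative distribution in $(t,x,v)$, and hence a Radon measure. By \eqref{pair},
\[
\p_v^2\eta_v=\chi,\qquad\p_v^2q_v=\bigl(\theta v+(1-\theta)u\bigr)\chi .
\]
Applying $\p_v^2$ to the definition of $\mathsf m$ gives the kinetic equation.
\end{proof}

\end{document}
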